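# A Bernstein–von Mises theorem for ensemble Kalman inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a fixed noise level, ensemble Kalman inversion (EKI) does not sample the posterior of a nonlinear inverse problem. We prove that this bias disappears in the small-noise limit. For the unmodified algorithm in dimension $d$ with $N\gtrsim d\log(2d)$ particles, the output is a posterior sample up to an error $O(d\sqrt{\log(2d)/N})$, measured on the scale of the posterior. The constant is absolute, and $O(\log(1/\varepsilon))$ iterations suffice at noise level $\varepsilon$. The result holds from any nondegenerate initial ensemble for a class of forward maps that may be arbitrarily far from linear. For every smooth map with injective Jacobian at the truth, it holds whenever the ensemble settles in a fixed neighbourhood of the truth. The corresponding statement for mean-field EKI is false, so the large-ensemble and small-noise limits do not commute.

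## 1. The problem and previous results

Let $G:\mathbb R^d\to\mathbb R^k$, and let $y$ be an observation of $y^\dagger=G(u^\dagger)$ with noise $\mathcal N(0,\varepsilon^2I)$. Other noise covariances reduce to this case by whitening. For a prior density $\pi_0$, the posterior is
$$\pi_\varepsilon(u)\propto \exp\big(-|y-G(u)|^2/2\varepsilon^2\big)\,\pi_0(u).$$
EKI [1], also known as the ensemble smoother with multiple data assimilation [2], evolves $N$ particles by
$$u^i_{n+1}=u^i_n+K_n\big(y-G(u^i_n)+h_n^{-1/2}\xi^i_n\big),\qquad K_n=C^{uG}_n\big(C^{GG}_n+h_n^{-1}I\big)^{-1}.\tag{1}$$
The $\xi_n^i$ are independent standard Gaussian vectors, and the covariances are empirical, normalised by $1/N$. The run stops at the step $n_*$ for which $h_0+\dots+h_{n_*-1}=\varepsilon^{-2}$. This is the algorithm studied in [3], with time steps $\Delta t_n=\varepsilon^2h_n$. We write $m_n$ and $C_n$ for the ensemble mean and covariance.

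Ding, Li and Lu [3] observe that EKI, although inconsistent, "mysteriously performs rather well, especially when the target distribution is almost Gaussian-like, no matter how nonlinear $\mathcal G$ is". The survey [4] likewise notes that the theory of its uncertainty quantification lags behind its empirical success. The best previous results known to me are the following.

* **Linear maps.** With a Gaussian prior the method is exact as $N\to\infty$ [5]. Hoffmann, Park and Stuart [6] show that the linear mean-field filter forgets a non-Gaussian initial law.
* **Nonlinear maps at fixed noise.** The large-ensemble limit is in general not the posterior [7, 8]. In [3] it is corrected by weights involving two derivatives of $G$, and the uncorrected error is bounded by the size of the weight term. The constants diverge as $\varepsilon\to0$.
* **Perturbative accuracy.** The filtering error is small if the joint law of state and data is nearly Gaussian at every step [9], or if the model is nearly linear [10]. The constants depend on the noise and on the number of steps.
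* **Optimisation.** For linear $G$, convergence of stochastic EKI to the truth is proved in [11] using covariance inflation. Nonlinear convergence results use inflation [12], or concern the deterministic Tikhonov-regularised flow with a strongly convex objective [13]. They do not identify the law of the ensemble.
* **Other algorithms.** Posterior approximation results for a modified unscented iteration, which propagates Gaussians by construction, appear in [14].

None of these shows that (1) is statistically accurate when $G$ is far from linear on the scale of the prior. That is what we prove.

## 2. Results

Let $J=DG(u^\dagger)$ be injective, and put
$$\hat u=u^\dagger+(J^\top J)^{-1}J^\top(y-y^\dagger),\qquad \Sigma_\varepsilon=\varepsilon^2(J^\top J)^{-1}.$$
The Gaussian $\mathcal N(\hat u,\Sigma_\varepsilon)$ is the Bernstein–von Mises limit of $\pi_\varepsilon$.

To describe the step sizes, choose an offset $t_0$ and set
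$$t_n=t_0+h_0+\dots+h_{n-1},\qquad \theta_n=h_n/t_{n+1},\qquad T=t_{n_*}=t_0+\varepsilon^{-2}.$$
Given $R\ge1$, we consider runs with deterministic step sizes and data such that
$$1\le t_0\le R,\qquad \theta_n\le\theta_*,\qquad |y-y^\dagger|\le R\varepsilon,\qquad c_0\,d\log(2d)\le N\le\varepsilon^{-\gamma}.\tag{2}$$
Here $c_0$ is a large absolute constant. Condition (2) allows constant steps of any fixed size, and geometric steps with $n_*=O(\log(1/\varepsilon))$. It allows $N$ to stay fixed as $\varepsilon\to0$.

**Assumption A.**

1. $\|DG\|\le L$, and $DG$ is Lipschitz.
2. There are $\lambda>0$ and $M\in\mathbb R^{d\times k}$ with $\|M\|\le1$ such that $(u-v)\cdot M(G(u)-G(v))\ge\lambda|u-v|^2$ for all $u,v$.
3. The misfit $\Phi(u)=\frac12|G(u)-y^\dagger|^2$ has a $\Lambda$-Lipschitz gradient, and $|\nabla\Phi|^2\ge\mu\Phi$ for some $\mu>0$.

No constant is required to be small, and $\Phi$ need not be convex. Here are two families of examples.

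* Every Lipschitz, strongly monotone $G:\mathbb R^d\to\mathbb R^d$ with $(1+|u|)\|D^2G(u)\|$ bounded.
* Every regression model $G_j(u)=\phi_j(a_j\cdot u)$ in which the $a_j$ span $\mathbb R^d$, each $\phi_j'$ lies between two positive constants, and $(1+|s|)\phi_j''(s)$ is bounded. Take $M$ proportional to $(a_1,\dots,a_k)$, and note that $\nabla\Phi(u)\cdot(u-u^\dagger)\ge c|u-u^\dagger|^2$.

**Theorem 1 (global).** *Under Assumption A there are $\theta_*\in(0,\frac12]$ and $\gamma>0$, depending only on $G$ and $u^\dagger$, with the following property. Fix $R$. Consider any run satisfying (2), started from a deterministic ensemble with $|m_0|+\operatorname{tr}C_0+\operatorname{tr}C_0^{-1}\le R$. For all sufficiently small $\varepsilon$ there are an event $\mathcal A$ and i.i.d. vectors $z^1,\dots,z^N\sim\mathcal N(\hat u,\Sigma_\varepsilon)$ such that*
$$\mathbb E\Big[\mathbf 1_{\mathcal A}\Big(\frac1N\sum_{i}\big|\Sigma_\varepsilon^{-1/2}(u^i_{n_*}-z^i)\big|^2\Big)^{1/2}\Big]\le c_1\,d\sqrt{\frac{\log(2d)}N},\tag{3}$$
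$$\mathbb E\Big[\mathbf 1_{\mathcal A}\big\|\Sigma_\varepsilon^{-1/2}C_{n_*}\Sigma_\varepsilon^{-1/2}-I\big\|\Big]\le c_1\sqrt{\frac{d\log(2d)}N}.\tag{4}$$
*The constant $c_1$ is absolute, and $\mathbb P(\mathcal A)\to1$ as $\varepsilon\to0$, uniformly over such runs.*

The rate in (4) is that of $N$ exact posterior samples, up to the logarithm. The lower bound on $N$ is also optimal up to the logarithm and a constant, since $C_n$ is singular when $N\le d$.

Taking $y=y^\dagger$ and constant steps gives a result on optimisation. With a fixed ensemble size, and without inflation or regularisation, nonlinear stochastic EKI converges to $u^\dagger$ in probability at rate $n^{-1/2}$.

**Corollary 2.** *Assume A and (2). Draw the initial particles independently from a bounded density $\pi_0$ that has a finite second moment and is continuous and positive at $u^\dagger$.*

*(a) With an absolute constant $c_2$, as $\varepsilon\to0$,*
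$$\mathbb E\,d_{\rm TV}\big(\mathcal N(m_{n_*},C_{n_*}),\pi_\varepsilon\big)\le c_2\,d\sqrt{\log(2d)/N}+o(1).$$

*(b) Let $q_\nu$ be the Student density with $\nu$ degrees of freedom, location $m_{n_*}$ and scale matrix $C_{n_*}$. As $\varepsilon\to0$ and $N\to\infty$ subject to (2), the variance under $q_\nu$ of the importance weight $\pi_\varepsilon/q_\nu$ converges in probability to a finite number. This number depends only on $d$ and $\nu$, and tends to $0$ as $\nu\to\infty$.*

Part (b) gives, in this regime, what [3] asks for: a consistent, derivative-free weighted method with small weight variance. Noise-robust importance sampling of this kind, based on the Laplace approximation, is due to [15].

The global hypotheses serve only to bring the ensemble near $u^\dagger$.

**Theorem 3 (arbitrary forward maps).** *Let $G$ be measurable and $C^2$ near $u^\dagger$, with $J$ injective. There are $\gamma>0$ and a neighbourhood $U$ of $u^\dagger$, depending only on $G$ and $u^\dagger$, with the following property. Fix $R$ and assume (2) with $\theta_*=\frac12$. For an index $n_0$ with $t_{n_0}\le R$, let*
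$$\mathcal B=\{\operatorname{tr}C_{n_0}^{-1}\le R,\ \text{and } u_n^i\in U\text{ for all } i\text{ and all } n_0\le n\le n_*\}.$$

*(a) For small $\varepsilon$, (3) and (4) hold for an event $\mathcal A\subset\mathcal B$ with $\mathbb P(\mathcal B\setminus\mathcal A)\to0$.*

*(b) Fix $N$ and $\delta>0$, and take $n_0=0$, $t_0=1$. There is $r>0$, independent of $\varepsilon$, such that $\liminf_{\varepsilon\to0}\mathbb P(\mathcal B)\ge1-\delta$ for every initial ensemble within distance $r$ of $u^\dagger$ with $\operatorname{tr}C_0^{-1}\le R$.*

Thus, when EKI locates the solution, it also quantifies the uncertainty correctly. These results cannot be obtained by first passing to the mean-field limit.

**Theorem 4 (the mean-field limit fails).** *There is a smooth $G:\mathbb R^2\to\mathbb R^2$ satisfying Assumption A with $u^\dagger=y^\dagger=0$ and with the following properties. For $y=0$ and $\pi_0=\mathcal N(0,I)$, the posterior is exactly Gaussian at every noise level. Nevertheless, for $h_n\equiv1$ and $\varepsilon_n=n^{-1/2}$, the law $\rho_n$ of mean-field EKI satisfies*
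$$\limsup_{n\to\infty}\ \varepsilon_n^{-1}\,W_2(\rho_n,\pi_{\varepsilon_n})>0 .$$
*In particular, Theorem 1 is false without an upper bound on $N$.*

**Scope.** The results concern well-specified problems in fixed finite dimension. The exponent $\gamma$ and the required smallness of $\varepsilon$ depend on the problem and are not optimised. The random perturbations in (1) are essential: for linear $G$, a square-root update moves the ensemble by affine maps, so it never forgets a non-Gaussian shape.

**Plan.** Section 3 writes one step, for any $G$, as a Kalman covariance update times a controlled random factor. Section 4 shows that the ensemble converges without degenerating. Its outline (collapse, lower bound on the covariance, approximate gradient descent) follows [12, 13]. Section 5 shows that the errors made in the nonlinear phase are forgotten.

## 3. One step of the algorithm

We drop the index $n$ and use a prime for $n+1$. Put $P=C^{-1}$ and $V=\operatorname{tr}C$. We write $\|\cdot\|$ and $|\cdot|_F$ for the operator and Frobenius norms. Conditional expectation given step $n$ is $\mathbb E_n$, and $\|\cdot\|_q$ is the conditional $L^q$ norm (of the operator norm, for a matrix). Inequalities between symmetric matrices are in the Loewner order. Since $\theta\le\frac12$,
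$$t=(1-\theta)t',\qquad \theta t\le h\le2\theta t,\qquad \textstyle\sum_{j<n}\theta_j\le\log t_n .$$

For $d\times d$ matrices, let $|A|_p=(d^{-1}\operatorname{tr}|A|^p)^{1/p}$. We use the following inequality of Ricard and Xu, in the form given in [16, Proposition 4.3]. If $2\le q\le p$ and $\mathbb E[U_2\mid U_1]=0$, then
$$(\mathbb E|U_1+U_2|_p^q)^{2/q}\le(\mathbb E|U_1|_p^q)^{2/q}+(p-1)(\mathbb E|U_2|_p^q)^{2/q}.\tag{5}$$

Let the columns of $O\in\mathbb R^{N\times(N-1)}$ be an orthonormal basis of $(1,\dots,1)^\perp$. Set
$$X=N^{-1/2}(u^1,\dots,u^N)O,\qquad Y=N^{-1/2}(G(u^1),\dots,G(u^N))O,$$
and define $Z$ in the same way from the $\xi^i$. Then $C=XX^\top$, and $Z$ has i.i.d. $\mathcal N(0,1/N)$ entries. With $S=(I+hY^\top Y)^{-1}$ we have $K=hXSY^\top$, and (1) gives
$$X'=A+BZ,\qquad A=XS,\qquad B=h^{-1/2}K .$$
Define
$$C^+=XSX^\top,\quad P^+=(C^+)^{-1},\quad V^+=\operatorname{tr}C^+,\quad \sigma^2=\frac{h\|Y\|^2}{1+h\|Y\|^2},\quad \ell=\log\frac{\det C}{\det C^+}\ge0 .$$
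Since $BB^\top=X(S-S^2)X^\top$,
$$AA^\top+BB^\top=C^+,\quad BB^\top\le\sigma^2C^+,\quad BB^\top\le C-C^+,\quad P^+BB^\top P^+\le P^+-P.\tag{6}$$
For the last relation, note that $X^\top PX$ is an orthogonal projection, so $AA^\top\ge AX^\top PXA^\top=C^+PC^+$.

**Lemma 5.** *Let $G$ be arbitrary, let $C$ be invertible, and let $N/d$ exceed a large absolute constant. Then $C'=(C^+)^{1/2}W(C^+)^{1/2}$, where $W$ is almost surely invertible and $\mathbb E_nW\le I$. Moreover, with absolute constants:*

*(a) $\|\mathbb E_nW^{\pm1}-I\|\lesssim\sigma^2d/N$ and $\|W^{\pm1}-I\|_{64}\lesssim\sigma\sqrt{d/N}$.*

*(b) $\mathbb E_n\operatorname{tr}P'\le e^{\ell/(2d)}(\operatorname{tr}P^+)^2/\operatorname{tr}P$.*

*(c) $\|V'-\mathbb E_nV'\|_8^2\lesssim\|B\|^2V$ and $\|V'\|_8\le V-0.9\,(V-V^+)$.*

*Proof.* Put $A_0=(P^+)^{1/2}A$ and $\Pi=(P^+)^{1/2}BB^\top(P^+)^{1/2}$. By (6), $A_0A_0^\top+\Pi=I$ and $\Pi\le\sigma^2I$. In law, $W=FF^\top$ with $F=A_0+\Pi^{1/2}Z_0$, where $Z_0$ is $d\times(N-1)$ with i.i.d. $\mathcal N(0,1/N)$ entries. Hence
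$$\Delta:=W-I=\Pi^{1/2}Z_0A_0^\top+A_0Z_0^\top\Pi^{1/2}+\Pi^{1/2}(Z_0Z_0^\top-I)\Pi^{1/2},\qquad \mathbb E_n\Delta=-\Pi/N .$$
The matrix $A_0$ has rank at most $d$ and norm at most $1$. By the standard bounds for Gaussian matrices [17], $Z_0A_0^\top$ and $Z_0Z_0^\top-I$ have $L^q$ norm $\lesssim_q\sqrt{d/N}$. For a unit vector $x$, the vector $\Pi^{1/2}Z_0A_0^\top x$ is centred Gaussian with covariance at most $\Pi/N$. Therefore
$$\|\Delta\|_{128}\lesssim\sigma\sqrt{d/N},\qquad \|\Delta x\|_4^2\lesssim(\operatorname{tr}\Pi+d\,x^\top\Pi x)/N.\tag{7}$$

Next we show that $\|W^{-1}\|_{128}\lesssim1$. For a unit vector $x$, we have $F^\top x\sim\mathcal N(\alpha,\tau^2I/N)$ with $|\alpha|^2+\tau^2=1$. On the ball of radius $\frac14$ about $0$, this law has density at most $O(N)^{(N-1)/2}$. This is clear if $\tau\ge\frac12$. Otherwise $|\alpha|>\frac34$, and the density is at most $(N/\tau^2)^{(N-1)/2}e^{-N/(8\tau^2)}$, which obeys the same bound.

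It follows that $\mathbb P(|F^\top x|\le2s)\le O(s)^{N-1}$ for $s\le\frac18$. An $s^2$-net of the unit sphere gives
$$\mathbb P(\lambda_{\min}(W)\le s^2)\le\mathbb P(\|F\|>1/s)+(3/s^2)^d\,O(s)^{N-1}\lesssim s^{300}$$
for $s$ below an absolute constant. This proves the claim.

Part (a) now follows from (7), Hölder's inequality and the identities
$$W^{-1}-I=-W^{-1}\Delta=-\Delta+\Delta W^{-1}\Delta.$$

The second identity and the second bound in (7) also give
$$\mathbb E_nW^{-1}\le\big(1+O(\operatorname{tr}\Pi/N)\big)I+O(d/N)\,\Pi .$$
By (6), $\Pi\le I-(C^+)^{1/2}P(C^+)^{1/2}$, so $\operatorname{tr}\Pi\le\ell$. Conjugate by $(P^+)^{1/2}$ and take traces. For large $N/d$ we get $\mathbb E_n\operatorname{tr}P'\le e^{\ell/(2d)}(2\operatorname{tr}P^+-\operatorname{tr}P)$, which implies (b).

Finally, $V'=|A+BZ|_F^2$ is a Gaussian polynomial of degree two. Its mean is at most $V^+$ and its variance is at most $4\|B\|^2V^+/N$. Hypercontractivity gives $\|V'-\mathbb E_nV'\|_8^2\lesssim\|B\|^2V^+/N$. The scalar case of (5) then gives $\|V'\|_8\le V^++O(\|B\|^2/N)$. Since $\|B\|^2\le V-V^+$ by (6), part (c) follows. ∎

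**Lemma 6.** *For any $J_0\in\mathbb R^{k\times d}$, with $Q=Y-J_0X$,*
$$\big\|K-h(P+hJ_0^\top J_0)^{-1}J_0^\top\big\|\le2h\|X\|\|Q\|,\qquad P^+\le(1+2h\|Q\|^2)P+2hJ_0^\top J_0 .$$

*Proof.* Let $\psi(U)=(I+U^\top U)^{-1}U^\top$. The two gains are $\sqrt hX\psi(\sqrt hY)$ and $\sqrt hX\psi(\sqrt hJ_0X)$. The identity
$$\psi(U)-\psi(U_0)=(I+U^\top U)^{-1}\big[(U-U_0)^\top-U^\top(U-U_0)U_0^\top\big](I+U_0U_0^\top)^{-1}$$
shows that $\psi$ is $\frac54$-Lipschitz, which gives the first bound.

For the second, start from $I+hY^\top Y\le(1+2h\|Q\|^2)I+2hX^\top J_0^\top J_0X$. Then use the identity $X(sI+X^\top HX)^{-1}X^\top=(sP+H)^{-1}$, valid for $s>0$ and $H\ge0$. ∎

## 4. The nonlinear phase

Assume the hypotheses of Theorem 1. In this section $c>0$ and the constants in $\lesssim$ and $O(\cdot)$ depend only on $G$ and $u^\dagger$, unless a subscript says otherwise. In particular they do not depend on $R$, $N$ or $\theta_*$. "With high probability" means with probability tending to one as $\varepsilon\to0$, uniformly for fixed $R$.

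Sections 4 and 5 use the relation between $T$ and $\varepsilon$ only through $0\le T-\varepsilon^{-2}\le R$. Put
$$v_n=1+t_nV_n,\qquad r_n=\max_i|u_n^i-u^\dagger|,\qquad \omega=\log N+(\log T)^{3/4}.$$
Note that $hV\le2\theta v$, $|Y|_F^2\le L^2V$ and $\|K\|\le LhV$.

**Proposition 7.** *Let $\theta_*\le\min\{\frac12,\frac{2\lambda^2}{3L^2}\}$. Suppose that either $\theta_*$ is sufficiently small or $\Lambda\le\frac32\lambda^2$. Then with high probability, for all $n\le n_*$,*
$$v_n\le e^{O(\omega)},\qquad \operatorname{tr}P_n\le t_n^{O(1)}e^{O(\omega)},\qquad r_n\le t_n^{-c}e^{O(\omega)}.$$

*Proof.* We use repeatedly that a nonnegative supermartingale starting at $O_R(1)$ stays below $e^\omega$ with high probability.

**Step 1: collapse.** The ridge regression formula gives
$$V^+=\min_{\hat K}\big(|X-\hat KY|_F^2+|\hat K|_F^2/h\big).$$
Averaging A2 over pairs of particles gives $\operatorname{tr}(MYX^\top)\ge\lambda V$. Take $\hat K=sM$, use $|M|_F^2\le d$, and optimise over $s$:
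$$\frac{V-V^+}V\ge\frac{\lambda^2hV}{L^2hV+d}\ge\frac{\theta\lambda^2tV}{\frac23\lambda^2tV+d}.$$
If $tV\ge21d/\lambda^2$, the right side is at least $1.4\,\theta$. Lemma 5(c) then gives $t'\|V'\|_8\le(1-\theta/4)tV$. Otherwise we use $\|V'\|_8\le V$. In both cases $\|v'\|_8\le(1-\theta/4)v+O(\theta)$. By convexity,
$$\mathbb E_n(v')^q\le(1-\theta/4)v^q+O(\theta)\qquad(1\le q\le8).\tag{8}$$
In particular $\mathbb Ev_n^q\le v_0^q+O(1)$.

Since $\|B\|^2\lesssim hV^2$, Lemma 5(c) also gives $\|v'-\mathbb E_nv'\|_8^2\lesssim\theta v^3$. By Hölder's inequality, the conditional variance of $(v')^3$ is $O(\theta v^7)$. The martingale part of $v_n^3$ therefore has second moment $O_R(\log T)$. By Doob's inequality it stays below $\omega$ with high probability. Summing (8) with $q=3$, we obtain, for all $n$,
$$v_n^3+\sum_{j<n}\theta_jv_j^3\lesssim\log t_n+\omega.\tag{9}$$
This proves the first claim.

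Let $\zeta_j=\min\{1,(N/t_j)^{1/8}\}$. Apply (9) separately to the indices with $t_j\le N(\log T)^8$ and to the others, for which $\zeta_j\le1/\log T$. This gives
$$\sum_{j<n_*}\theta_jv_j^3\zeta_j\lesssim\omega.\tag{10}$$

**Step 2: no premature collapse.** Since $\mathbb E_n(\det W)^{1/d}\le\mathbb E_n\operatorname{tr}W/d\le1$, and by Lemma 5(b), the processes
$$(\det C_n)^{1/d}\prod_{j<n}e^{\ell_j/d}\qquad\text{and}\qquad \operatorname{tr}P_n\prod_{j<n}e^{-\ell_j/(2d)}\Big(\frac{\operatorname{tr}P_j}{\operatorname{tr}P_j^+}\Big)^2$$
are supermartingales. With high probability both stay below $e^\omega$. The first bound gives $\sum_{j<n}\ell_j/d\le\log\operatorname{tr}P_n+\omega$. Inserting this in the second yields
$$\log\operatorname{tr}P_n\le4\sum_{j<n}\log\frac{\operatorname{tr}P_j^+}{\operatorname{tr}P_j}+3\omega.\tag{11}$$

Apply Lemma 6 with $J_0=DG(m)$. Since $\max_i|u^i-m|\le\sqrt{NV}$, A1 gives
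$$\|Q\|\lesssim\rho\sqrt V,\qquad\text{where }\rho:=\min\{1,\sqrt{NV}\}\le\sqrt v\,\zeta .$$
Put $x=h/\operatorname{tr}P$. Then $\log(\operatorname{tr}P^+/\operatorname{tr}P)\lesssim x+\theta v^3\zeta$. By (10) and (11),
$$\log\operatorname{tr}P_n\lesssim\sum_{j<n}x_j+\omega.\tag{12}$$
Since $x\le hV\le2\theta v$, (9) and (12) prove the second claim.

Conversely, $\operatorname{tr}P_n\ge1/V_n\ge t_n/v_n$. So (12) also gives $\sum_{j<n}x_j\ge c\log t_n-O(\omega)$. For every $s\ge1$,
$$s\min\{x,\theta\}\ge x-\frac{x^2}{s\theta}\ge x-\frac{4\theta v^2}s .$$
Choose $s$ large and use (9). With a smaller $c$,
$$\sum_{j<n}\min\{x_j,\theta_j\}\ge c\log t_n-O(\omega).\tag{13}$$

**Step 3: descent of the mean.** Keep $J_0=DG(m)$, and write $\Phi$ for $\Phi(m)$. Put
$$H=h(P+hJ_0^\top J_0)^{-1},\qquad \tilde m=m-H\nabla\Phi(m),\qquad \delta=\sqrt V+|y-y^\dagger|.$$
The ensemble average of $G$ is within $L\sqrt V$ of $G(m)$. So Lemma 6 gives
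$$m'=\tilde m+e+B\bar\xi,\qquad |e|\lesssim\theta v\,(\rho\sqrt\Phi+\delta),\qquad \mathbb E_n|B\bar\xi|^2\lesssim\theta v\delta^2 .$$
Here $\bar\xi$ is the average of the $\xi^i$, and $e$ is determined at step $n$.

We have $x/(1+L^2x)\le\lambda_{\min}(H)$ and $\|H\|\le\min\{hV,\lambda^{-2}\}$. Let $\chi$ be the indicator of $\{\Lambda\|H\|>\frac32\}$. If $\chi=0$, then A3 gives
$$\Phi(\tilde m)\le\Phi-\tfrac14\nabla\Phi\cdot H\nabla\Phi\le(1-c\min\{x,\theta\})\Phi .$$
In all cases $\Phi(\tilde m)\lesssim\Phi$. Since $\sqrt\Phi$ and $\nabla\Phi$ are Lipschitz,
$$\mathbb E_n\Phi(m')\le e^{-c\min\{x,\theta\}+O(\chi)}\,\Phi+O(\theta v^2)\big(\rho\Phi+\delta\sqrt\Phi+\delta^2\big).\tag{14}$$

Let $F=\Phi+t^{-1/2}$. For small $\varepsilon$ we have $R\varepsilon\le T^{-3/8}$, so $\delta\le2\sqrt v\,t^{-3/8}$. The last term of (14) is then $O(\theta v^3\zeta F)$. Also $(t')^{-1/2}\le e^{-\theta/2}t^{-1/2}$. Therefore
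$$\mathbb E_nF'\le F\exp\big(-c\min\{x,\theta\}+O(\chi)+O(\theta v^3\zeta)\big).$$
Dividing $F_n$ by the product of these exponential factors gives a supermartingale. By (10) and (13), with high probability, for all $n$,
$$\log F_n\le-c\log t_n+O\Big(\sum_{j<n}\chi_j\Big)+O(\omega).$$

If $\Lambda\le\frac32\lambda^2$, then $\chi\equiv0$. In general $\chi\lesssim(hV)^2\lesssim\theta_*\theta v^2$, so by (9) the middle term is absorbed when $\theta_*$ is small. In either case $F_n\le t_n^{-c}e^{O(\omega)}$. The third claim follows from $r_n\le\lambda^{-1}\sqrt{2\Phi(m_n)}+\sqrt{NV_n}$. ∎

## 5. Forgetting: proof of Theorem 1

The algorithm is invariant under affine changes of the variable $u$. We may therefore assume $\hat u=0$ and $J^\top J=I$. This changes only the constants in Proposition 7.

In this section $c$ and the constants in $\lesssim$ and $O(\cdot)$ are **absolute**, unless a subscript says otherwise.

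Take $p=100\log(2d)$. Then $p\ge64$ and $|A|_p\le\|A\|\le1.05\,|A|_p$. For $A\ge0$, Hölder's inequality gives $|A^{1/2}\Delta A^{1/2}|_p\le\|\Delta\||A|_p$. So (5) and Lemma 5(a) give
$$\big\||C'|_p\big\|_{64}\le(1+\tfrac12\kappa\sigma^2)|C^+|_p,\qquad \big\||P'|_p\big\|_{64}\le(1+\tfrac12\kappa\sigma^2)|P^+|_p,\tag{15}$$
where $\kappa$ is a sufficiently large absolute multiple of $pd/N$. Choose $c_0$ so that Lemma 5 applies and $\kappa\le10^{-4}$.

### Reduction to an almost linear step

Let $\eta>0$ be a small absolute constant, fixed at the end of the proof. Let $n_1$ be the first index with $t_{n_1}\ge T^\alpha$. For $n\ge n_1$ define the decreasing adapted events
$$\mathcal A_n=\big\{\operatorname{tr}P_{n_1}+v_{n_1}\le T^\eta,\ \text{ and } v_jr_j\le T^{-2\gamma}\text{ for }n_1\le j\le n\big\},\qquad \mathcal A=\mathcal A_{n_*}.$$
Choose first $\alpha\in(0,\eta/2)$ and then $\gamma\in(0,\eta)$, both small in terms of $G$. For small $\varepsilon$ we have $N\le e^\omega\le T^\gamma$. Proposition 7 therefore gives $\mathbb P(\mathcal A)\to1$.

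Since $\kappa\ge1/N\ge T^{-\gamma}$, on $\mathcal A_n$ every quantity of size $O_{G,R}(vr)$ is at most $\kappa$ once $\varepsilon$ is small. All one-step statements below are made on $\mathcal A_n$. Define
$$\tilde C=(P+hI)^{-1},\qquad a=t|C|_p,\qquad \beta=\frac{h|C|_p}{1+h|C|_p}\le2\theta a .$$

The remainder $Q=Y-JX$ satisfies $\|Q\|\lesssim_Gr\sqrt V$. Hence $\|hY^\top Y-hX^\top X\|\le\kappa\theta$ and $\|Y\|^2\le2|C|_p$. Consequently
$$(1+\kappa\theta)^{-1}\tilde C\le C^+\le(1+\kappa\theta)\tilde C,\qquad \sigma^2\le2\beta.\tag{16}$$
Lemma 6 gives $\|K-h\tilde CJ^\top\|\lesssim_G\theta vr$. By the definition of $\hat u$, each particle satisfies
$$|y-G(u^i)|\lesssim_{G,R}|u^i|+\varepsilon,\qquad |J^\top(y-G(u^i))+u^i|\lesssim_{G,R}r\,(|u^i|+\varepsilon).$$
Since $\|h\tilde C\|\le2\theta v$ and $\varepsilon\le2t^{-1/2}$, the update (1) becomes
$$(u^i)'=(I-h\tilde C)u^i+\sqrt h\,\tilde CJ^\top\xi^i+e^i+E\xi^i,\tag{17}$$
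where $e^i$ and $E$ are determined at step $n$ and satisfy
$$|e^i|\le\kappa\theta\,(|u^i|+t^{-1/2}),\qquad |E|_F^2\le\kappa^2\theta/t' .$$

### Notation for transients

For an adapted process $U_n$, write $\langle U_n\rangle_q=(\mathbb E|U_n|^q\mathbf 1_{\mathcal A_n})^{1/q}$. For a deterministic sequence $s_n\ge0$ and a number $0\le f\le T^\eta$, write $s_n\lhd f$ if
$$s_n\lesssim f+T^{O(\eta)}t_n^{-c}\qquad(n_1\le n\le n_*),$$
with constants that do not depend on $\eta$. Such relations can be multiplied. Moreover,
$$s_{n+1}\le(1-\tfrac14\theta_n)s_n+\theta_n\tilde s_n,\quad \tilde s_n\lhd f,\quad s_{n_1}\le T^{O(\eta)}\quad\Longrightarrow\quad s_n\lhd f.\tag{18}$$
To see this, iterate the recursion. The products $\Pi_{i,n}=\prod_{i<j<n}(1-\theta_j/4)$ satisfy $\sum_i\theta_i\Pi_{i,n}\le4$ and $\Pi_{i,n}\le(t_{i+1}/t_n)^{1/8}$. Hence $\sum_i\theta_it_i^{-c}\Pi_{i,n}\lesssim t_n^{-c}$ for $c\le\frac1{16}$.

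In each use of (18) below, the bound at $n_1$ follows from the definition of $\mathcal A_{n_1}$.

### Step 1: upper bound on the covariance

The function $s\mapsto(s^{-1/p}+h)^{-p}$ is concave. By Jensen's inequality, $|\tilde C|_p\le(1-\beta)|C|_p$. With (15) and (16), this gives
$$\|a'\|_{64}\le a\,\frac{(1+\kappa\theta)(1+\kappa\beta)(1-\beta)}{1-\theta}=a\,\frac{(1+\kappa\theta)(1+\kappa\beta)}{1+\theta(a-1)}.$$
The first expression is at most $ae^{2\theta}(1-\beta/2)$. Treat $a\ge1$ and $a<1$ separately, using $\beta\le2\theta$ in the second case. We get
$$\|1+a'\|_{64}\le(1+a)\,e^{3\theta-\beta/4}.\tag{19}$$

If $a\ge10$, the second expression is at most $a(1+4\kappa\theta a)/(1+0.9\,\theta a)\le(1-\theta)a$. If $a\le10$, it is at most $ae^{2\theta}\le(1-\theta)a+50\,\theta$. By (18),
$$\langle a_n\rangle_{64}\lhd1 .$$

### Step 2: lower bound on the covariance

Put
$$b=\frac{|P|_p}t+\frac1{20},\qquad b^+=(1-\theta)b+1.05\,\theta,\qquad w=b\,(1+a)^{1/100}.$$
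Note that $b^+=(|P|_p+h)/t'+\frac1{20}$. So (15) and (16) give $\|b'\|_{64}\le(1+\kappa\theta)(1+\kappa\beta)b^+$.

The power of $1+a$ in $w$ is there to cancel the loss $1+\kappa\beta$ against the gain in (19). By Hölder's inequality,
$$\|w'\|_{32}\le e^{0.04\,\theta}\,\frac{b^+}b\,w.\tag{20}$$
The right side is at most $(1-\theta/4)w+2\theta(1+a)$. By (18),
$$\langle w_n\rangle_{32}\lhd1 .$$

### Step 3: the covariance is correct

Let $D_n=P_n-t_nI$. Then
$$D'-D=(P'-\mathbb E_nP')+(\mathbb E_nP'-P-hI).$$
We have $|P^+|_p\lesssim tw$ and $\sigma^2\le4\theta a$. So Lemma 5(a) and (16) give
$$|\mathbb E_nP'-P-hI|_p\lesssim\kappa h(1+a)w,\qquad p\,\big\||P'-\mathbb E_nP'|_p\big\|_4^2\lesssim\kappa ht(1+a)^2w^2 .$$
Apply (5) to the martingale with increments $\mathbf 1_{\mathcal A_j}(P_{j+1}-\mathbb E_jP_{j+1})$. With $s_j=\langle(1+a_j)w_j\rangle_4\lhd1$, we obtain
$$\langle|D_n|_p\rangle_4\lesssim T^{\eta}+\kappa\sum_{n_1\le j<n}h_js_j+\Big(\kappa\sum_{n_1\le j<n}h_jt_js_j^2\Big)^{1/2}.$$
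Hence $\langle|D_n|_p/t_n\rangle_4\lhd\sqrt\kappa$.

Set $\phi=2a|D|_p/t$. Since $tC-I=-CD$ and $t'\tilde C-I=-\tilde CD$,
$$\|tC-I\|\le\phi,\qquad\|t'\tilde C-I\|\le\phi,\qquad\langle\phi_n\rangle_3\lhd\sqrt\kappa.\tag{21}$$

### Step 4: the particles are independent Gaussians

Define
$$g_n^i=\frac1{t_n}\sum_{j<n}\sqrt{h_j}\,J^\top\xi_j^i,\qquad \Delta^i=u^i-g^i .$$
For each $n$, the $g_n^i$ are i.i.d. with law $\mathcal N(0,(t_n-t_0)t_n^{-2}I)$. By (17),
$$(\Delta^i)'=(I-h\tilde C)\Delta^i+\theta(I-t'\tilde C)g^i+e^i+\Big(\frac{\sqrt h}{t'}(t'\tilde C-I)J^\top+E\Big)\xi^i.\tag{22}$$
Write $|\Delta|_N^2=N^{-1}\sum_i|\Delta^i|^2$, and put
$$\Psi=(t|\Delta|_N^2+d\kappa)^{1/2},\qquad \Gamma=\sqrt t\,|g|_N+\sqrt d,\qquad f=(\phi^2+\kappa)\Gamma^2,\qquad \varrho=\Big(1+\frac h{1.05\,tb}\Big)^{-1}.$$
Since $\|P\|\le1.05\,tb$ and $b\ge\frac1{20}$,
$$\|I-h\tilde C\|\le\varrho,\qquad \varrho\ge\max\{\tfrac1{21},\,1-40\,\theta\}.$$

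By (21) and (22),
$$\sqrt t\,|\mathbb E_n\Delta'|_N\le(\varrho+\kappa\theta)\sqrt t\,|\Delta|_N+\theta(\phi+\kappa)\Gamma,\qquad t'\,\mathbb E_n|\Delta'-\mathbb E_n\Delta'|_N^2\lesssim\theta f .$$
Now use the three elementary bounds
$$(s_1+\theta s_2)^2\le(1+\tfrac\theta{100})s_1^2+101\,\theta s_2^2,\qquad \varrho+\kappa\theta\le\varrho\,(1+21\kappa\theta),\qquad d\kappa\le\varrho^2d\kappa+80\,\theta f .$$
They give
$$\mathbb E_n(\Psi')^2\le\frac{e^{0.02\,\theta}\varrho^2}{1-\theta}\,\Psi^2+O(\theta f).$$
Since $\Psi\ge\sqrt{d\kappa}$,
$$\|\Psi'\|_2\le e^{0.01\,\theta}(1-\theta)^{-1/2}\varrho\,\Psi+O\big(\theta f/\sqrt{d\kappa}\big).\tag{23}$$

This is not a contraction when the ensemble is too thin in some direction, because $\varrho$ is then close to $1$. But in that situation $w$ contracts. Indeed, Bernoulli's inequality and $0.9\cdot1.05<1/1.05$ give
$$\Big(\frac{b^+}b\Big)^{0.9}=(1-\theta)^{0.9}\Big(1+\frac{1.05\,h}{tb}\Big)^{0.9}\le\frac{(1-\theta)^{0.9}}\varrho .$$
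Combine this with (20) and (23) by the Cauchy–Schwarz inequality. The random factor $\varrho$ cancels:
$$\mathbb E_n\big[\Psi'(w')^{0.9}\big]\le e^{0.046\,\theta}(1-\theta)^{0.4}\,\Psi w^{0.9}+O\big(\theta fw^{0.9}/\sqrt{d\kappa}\big).$$
The coefficient of $\Psi w^{0.9}$ is at most $1-\theta/4$.

Gaussian moment bounds give $\langle\Gamma_n^2\rangle_6\lesssim d$. By Hölder's inequality and (21),
$$\langle f_nw_n^{0.9}\rangle_1\le(\langle\phi_n\rangle_3^2+\kappa)\,\langle\Gamma_n^2\rangle_6\,\langle w_n^{0.9}\rangle_6\lhd d\kappa .$$
Since $(d\kappa)^{-1/2}\le T^\eta$, (18) gives $\langle\Psi_nw_n^{0.9}\rangle_1\lhd\sqrt{d\kappa}$. As $w\ge\frac1{20}$,
$$\langle\Psi_n\rangle_1\lhd\sqrt{d\kappa}.\tag{24}$$

### Conclusion

The exponents hidden in (21) and (24) are absolute. Fix $\eta$ so small that, at $n=n_*$, both transient terms $T^{O(\eta)-c}$ are at most $T^{-\eta}$. This is at most $\kappa$. Then
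$$\mathbb E\big[\mathbf 1_{\mathcal A}\|TC_{n_*}-I\|\big]\lesssim\sqrt\kappa,\qquad \mathbb E\big[\mathbf 1_{\mathcal A}\sqrt T\,|\Delta_{n_*}|_N\big]\lesssim\sqrt{d\kappa}.$$
Set $z^i=\varepsilon T(T-t_0)^{-1/2}g^i_{n_*}$. These vectors are i.i.d. $\mathcal N(0,\varepsilon^2I)$. Both $\varepsilon^2T$ and $\varepsilon T(T-t_0)^{-1/2}$ equal $1+O_R(\varepsilon^2)$, and this error is below $\kappa$ for small $\varepsilon$. Since $\kappa\lesssim d\log(2d)/N$, (3) and (4) follow. ∎

## 6. Remaining proofs

### Proof of Corollary 2

Use the coordinate $x=\Sigma_\varepsilon^{-1/2}(u-\hat u)$. By Taylor's formula,
$$\varepsilon^{-2}\big(|y-G(u)|^2-|y-G(\hat u)|^2\big)\to|x|^2$$
locally uniformly in $x$. Also $|y-G(u)|\ge\lambda|u-u^\dagger|-R\varepsilon$. So the posterior density of $x$ converges pointwise to the standard Gaussian density $\varphi$, and is dominated by a fixed multiple of $e^{-c|x|^2}$ for some $c>0$. In particular $d_{\rm TV}(\pi_\varepsilon,\mathcal N(\hat u,\Sigma_\varepsilon))\to0$.

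The variable $|m_0|+\operatorname{tr}C_0+\operatorname{tr}C_0^{-1}$ is almost surely finite for $N>d$, and converges almost surely as $N\to\infty$. It is therefore tight, uniformly in $N$. Since $\theta_*$, $\gamma$ and $c_1$ do not depend on $R$, we may apply Theorem 1 conditionally on the initial ensemble and then let $R\to\infty$.

(a) Pinsker's inequality gives $d_{\rm TV}(\mathcal N(m,C),\mathcal N(0,I))\lesssim|m|+\sqrt d\,\|C-I\|$. In the coordinate $x$, the average of the $z^i$ has expected norm at most $\sqrt{d/N}$. Now apply (3) and (4).

(b) In the coordinate $x$, the location and scale of $q_\nu$ converge in probability to $0$ and $I$. Let $\tau_\nu$ be the standard Student density. The function $1/q_\nu$ grows polynomially, so dominated convergence gives
$$\int\pi_\varepsilon^2/q_\nu-1\ \longrightarrow\ \int\varphi^2/\tau_\nu-1\qquad\text{in probability}.$$
Finally, $\tau_\nu(x)\ge\tau_\nu(0)e^{-(1+d/\nu)|x|^2/2}$ and $\tau_\nu(0)\to\varphi(0)$. So the limit tends to $0$ as $\nu\to\infty$. ∎

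### Proof of Theorem 3

Normalise so that $J^\top J=I$. Let $\psi$ be a smooth cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. For small $s>0$ define
$$\tilde G(u)=y^\dagger+J(u-u^\dagger)+\psi\Big(\frac{u-u^\dagger}s\Big)\big(G(u)-y^\dagger-J(u-u^\dagger)\big).$$
Then $\|D\tilde G-J\|=O_G(s)$ everywhere, $D^2\tilde G$ is bounded, and the Hessian of $\frac12|\tilde G-y^\dagger|^2$ is $I+O_G(s)$.

So $\tilde G$ satisfies Assumption A with $M=J^\top$ and $\lambda,L,\Lambda=1+O_G(s)$. Fix $s$ so that $2\lambda^2/(3L^2)\ge\frac12$ and $\Lambda\le\frac32\lambda^2$. Proposition 7, and hence Theorem 1, then hold for $\tilde G$ with $\theta_*=\frac12$. Let $U$ be the ball of radius $s$ about $u^\dagger$, on which $\tilde G=G$.

(a) Condition on the ensemble at step $n_0$, supposing that it lies in $U$ and that $\operatorname{tr}P_{n_0}\le R$. Continue the run with $\tilde G$ in place of $G$, using the same noise. This run starts at a time in $[1,R]$ and has $0\le T-\varepsilon^{-2}\le R$, so Sections 4 and 5 apply to it. On $\mathcal B$ it coincides with the original run. Intersecting its good event with $\mathcal B$ proves (a).

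(b) The two runs agree until they first leave $U$, so it suffices to treat $\tilde G$. Let $r\le1$, and allow constants to depend on $G$ and $N$. Inequality (14), in which now $\chi=0$, gives
$$\mathbb E_n\Phi(m')\le\Phi(m)+\alpha_n(1+\Phi(m)),\qquad 0\le\alpha_n\lesssim\theta_nv_n^3\big(\sqrt{V_n}+R\varepsilon\big).$$
The process $V_n$ is a supermartingale with $V_0\le r^2$. Together with (8), this gives $\mathbb Ev_n^6\lesssim1$ and $\mathbb EV_n\lesssim\min\{r^2,1/t_n\}\le r\,t_n^{-1/2}$. Hence
$$\mathbb E\sum_n\alpha_n\lesssim\sqrt r+R\varepsilon\log T.$$
For $0<s_1\le1$, optional stopping gives
$$\mathbb P\big(\max_n\Phi(m_n)\ge s_1\big)+\mathbb P\big(\max_nV_n\ge s_1\big)\lesssim\frac{\sqrt r+R\varepsilon\log T}{s_1}.$$
Recall that $r_n\le\lambda^{-1}\sqrt{2\Phi(m_n)}+\sqrt{NV_n}$. Choosing first $s_1$ and then $r$ small proves (b). ∎

### Proof of Theorem 4

Let $\mathsf R_\vartheta$ denote rotation by the angle $\vartheta$. For a large $R_1$, choose a smooth function $\vartheta(s)$ that equals $3\pi/8$ for $s\le1$, equals $-3\pi/8$ for $s\ge R_1$, and satisfies $|s\vartheta'(s)|\le\frac1{10}$. Set
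$$G(u)=\mathsf R_{\vartheta(|u|)}\,u .$$
The symmetric part of $DG$ is at least $\cos(3\pi/8)-\frac1{10}>0$. The map is linear outside a ball, and $\Phi(u)=|u|^2/2$. So Assumption A holds, and $\pi_{\varepsilon_n}=\mathcal N(0,(n+1)^{-1}I)$.

Mean-field EKI is the recursion
$$u_{n+1}=u_n-K_nG(u_n)+K_n\xi_n,$$
where the deterministic gain $K_n$ is computed from the law $\rho_n$ of $u_n$. Suppose, for contradiction, that the law of $\sqrt n\,u_n$ converges to $\mathcal N(0,I)$ in $W_2$.

Then $n|u_n|^2$ is uniformly integrable and $\mathbb P(|u_n|>1)\to0$. Hence $\sqrt n\,(G(u_n)-\mathsf R_{3\pi/8}u_n)\to0$ in $L^2$, and so $nK_n\to\mathsf R_{-3\pi/8}$. For $|u|\ge R_1$ we then have
$$u-K_nG(u)=\Big(I-\frac1n\big(\mathsf R_{-3\pi/4}+o(1)\big)\Big)u .$$
Since $\cos(3\pi/4)<0$, there is $n_0$ such that this vector has norm at least $|u|$ for all $n\ge n_0$. The gain that is right for the bulk of the distribution therefore pushes its tails outward.

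Enlarge $n_0$ so that $K_{n_0-1}$ is invertible. Then $u_{n_0}$ has full support. Let $e_n$ be a unit vector in the direction of $u_n-K_nG(u_n)$. For $n\ge n_0$, as long as $|u_n|\ge R_1$,
$$|u_{n+1}|\ge|u_n|+e_n\cdot K_n\xi_n .$$
The last terms are martingale differences with total variance at most $\sum_n\|K_n\|^2<\infty$. By Doob's inequality, if $|u_{n_0}|$ is large enough, the process stays outside the ball of radius $R_1$ forever with probability at least $\frac12$. So $\inf_{n\ge n_0}\mathbb P(|u_n|\ge R_1)>0$, a contradiction.

For the last assertion, draw the initial particles from $\pi_0$. For fixed $n$, the empirical measure of (1) converges to $\rho_n$ in $W_2$, in probability, as $N\to\infty$. This follows by induction on $n$ from the law of large numbers, since $G$ is Lipschitz and the gain is $W_2$-continuous (compare [5]).

Choose $N_n\to\infty$ so fast that this distance is below $1/n$ with probability tending to one. If Theorem 1 held for $N=N_n$, then (3) would give $\sqrt n\,W_2(\rho_n,\mathcal N(0,I/n))\to0$. We have just excluded this. ∎
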